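\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Module categories and $C_2$-cofiniteness of\\ vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a simple vertex operator algebra of CFT-type is $C_2$-cofinite unless almost every Verma module of its Virasoro algebra can be lifted to an irreducible module. No finite generation or unitarity is assumed. Hence, in the category of modules on which the non-negative Virasoro modes act locally finitely, finiteness of the number of irreducible objects is equivalent to $C_2$-cofiniteness, and semisimplicity is equivalent to regularity. For simple self-dual algebras we also show that complete reducibility in one non-zero twisted sector forces $C_2$-cofiniteness.
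\end{abstract}

\section{Introduction}

The general theorems on extensions and orbifolds of vertex operator algebras (VOAs) assume both rationality and $C_2$-cofiniteness. Under these hypotheses Yamauchi \cite{Ya} proved that a simple current extension is regular, and that its twisted modules for the dual group are completely reducible. The orbifold conjecture discussed in \cite{Ya} was proved for solvable groups in \cite{M2} \cite{CM} and recently for all finite groups in \cite{Ri}, again under both hypotheses. Rationality is a property of a module category, whereas $C_2$-cofiniteness is defined by the internal structure of the algebra. One wants to know whether the latter can also be read off from the modules. The best known form of this question is Zhu's conjecture that a rational VOA is $C_2$-cofinite.

Li \cite{Li2} proved that regular VOAs are $C_2$-cofinite, and Dong and Yu \cite{DY} showed that complete reducibility of all $\Z$-graded weak modules is enough. Miyamoto \cite{M1} characterized $C_2$-cofiniteness by the local finiteness of $L(0)$ on all weak modules. Zhu's conjecture itself was recently proved for simple unitary VOAs in \cite{DRXZ}, and for simple strongly finitely generated VOAs of CFT-type by Dong, Gao, Ren and Zhu \cite{DGRZ}. Rational VOAs are finitely generated \cite{DZ}, but it is not known that they are strongly finitely generated.

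In this paper we assume neither finite generation nor unitarity. Let $V$ be a simple VOA of CFT-type with central charge $c$, and let $M(c,h)$ be the Verma module for the Virasoro algebra. Our main result, Theorem \ref{main}, says that exactly one of the following holds.
\begin{enumerate}
\item[(A)] $V$ is $C_2$-cofinite.
\item[(B)] For all but countably many $h\in\C$, there is an irreducible weak $V$-module which contains $M(c,h)$ and is a direct sum of Verma modules $M(c,h+n)$, $n\in\Z$.
\end{enumerate}
Let $\OO(V)$ be the category of weak $V$-modules on which $\bigoplus_{n\geq0}\C L(n)$ acts locally finitely. It follows that $V$ is $C_2$-cofinite if and only if $\OO(V)$ has finitely many irreducible objects. It also follows that $V$ is $C_2$-cofinite if and only if all these objects have rational weights, which is a converse of the known theorem on the rationality of conformal weights \cite{DLM2} \cite{M1}. We further prove that $V$ is regular if and only if $\OO(V)$ is semisimple (Theorem \ref{regular}). Thus Zhu's conjecture holds for all VOAs of CFT-type if rationality is defined by $\OO(V)$.

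We also treat twisted modules. Let $V$ be simple and self-dual, and let $g$ be an automorphism of finite order. We prove that $V$ is $C_2$-cofinite if the category of weak $g$-twisted modules is non-zero and semisimple (Theorem \ref{twisted}). For self-dual extensions of CFT-type, this shows that the cofiniteness hypothesis in \cite{Ya} is necessary.

We do not prove Zhu's conjecture in its original form, which uses admissible modules. An irreducible object of $\OO(V)$ is admissible only when its weights are bounded below, and the modules in (B) need not have this property. Remark \ref{gap} states exactly what remains.

Our tool is an interpolation in the weight. As observed by Li \cite{Li2}, the functionals on $V/C_2(V)$ are all annihilated by one fixed set of modes. If they occur in infinitely many weights, then $L(0)$ acts without torsion on the generator of the universal module with these relations. The counting argument of Amitsur \cite{Am} then allows us to specialize $L(0)$ to almost any complex number. This is similar in spirit to Mathieu's coherent families \cite{Ma}. If we also divide $V$ by $L(-2)V$, the functionals are Virasoro primary vectors. In this way the failure of (B) yields strong finite generation, and at that point we apply the theorem of \cite{DGRZ}.

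The paper is organized as follows. In Section 2 we study the weights of weak modules and prove the criteria for untwisted and twisted weak modules. This section does not use \cite{DGRZ}. In Section 3 we lift Verma modules and prove the main theorem. As applications we obtain forms of the orbifold conjecture and of the uniqueness of the moonshine VOA in which no cofiniteness is assumed.

\section{Weights of weak modules}

Throughout, $V=\bigoplus_{d\in\Z}V_d$ is a VOA over $\C$ with vacuum $\vac$, Virasoro vector $\omega$ and central charge $c$. In particular $\dim V_d<\infty$, and $V_d=0$ for $d\ll0$. It is of {\it CFT-type} if $V_d=0$ for $d<0$ and $V_0=\C\vac$. We write $Y(a,z)=\sum_n a_nz^{-n-1}$ and $L(n)=\omega_{n+1}$. The span of all $a_{-2}b$ is denoted by $C_2(V)$, and $V$ is {\it $C_2$-cofinite} if $\dim V/C_2(V)<\infty$. We call $V$ {\it rational} if all admissible modules are completely reducible, and {\it regular} if all weak modules are direct sums of irreducible ordinary modules. The words ``almost all $h$'' mean ``all $h\in\C$ outside a countable set'', and countable sets may be finite.

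Let $g$ be an automorphism of $V$ of finite order $T$, possibly $g=1$. We use weak $g$-twisted modules as in \cite{DLM1}. We label the eigenspaces $V^{(r)}$, $r\in\Z/T\Z$, of $g$ so that $a\in V^{(r)}$ has modes $a_n$ with $n\in r/T+\Z$, and we set $a_n=0$ for the other $n\in\frac1T\Z$. For each $a\in V$ and each vector $w$ of the module, $a_nw=0$ for $n\gg0$. The Jacobi identity reads
\begin{equation}\label{jacobi}
 \sum_{i\geq0}\binom pi (a_{l+i}v)_{p+q-i}
 =\sum_{i\geq0}(-1)^i\binom li
 \bigl(a_{p+l-i}v_{q+i}-(-1)^l v_{q+l-i}a_{p+i}\bigr)
\end{equation}
for $a\in V^{(r)}$, $v\in V$, $l\in\Z$, $p\in r/T+\Z$ and $q\in\frac1T\Z$. The case $l=0$ is the commutator formula. For homogeneous $v$ and $k\in\frac1T\Z$ put $o_k(v)=v_{\wt v-1-k}$, and extend $o_k$ linearly to $V$. Then
\begin{equation}\label{degree}
 [L(0),o_k(v)]=k\,o_k(v).
\end{equation}
Hence the eigenvectors of $L(0)$ span a submodule, and so do its generalized eigenvectors. A cyclic module has countable dimension. If it is non-zero, it has an irreducible quotient by Zorn's lemma.

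\subsection{Universal modules}

\begin{df}
For a function $\varphi:\Z\to\Z$, let $N_\varphi$ be the set of pairs $(a,n)$ with $a\in V_d$, $n\in\frac1T\Z$ and $n\geq\varphi(d)$ for some $d$. A {\it truncation datum} is a set $N$ of pairs $(a,n)$, with $a$ homogeneous and $n\in\frac1T\Z$, which contains some $N_\varphi$. For a weak $g$-twisted module $M$ we set
$$
 M^N=\{w\in M\mid a_nw=0\ \text{for all}\ (a,n)\in N\}.
$$
\end{df}

By \eqref{degree}, $M^N$ is stable under $L(0)$. Since each $V_d$ is finite dimensional, every vector of $M$ lies in some $M^{N_\varphi}$.

\begin{lem}\label{universal}
Let $N$ be a truncation datum. There is a weak $g$-twisted module $Q$, generated by a vector $e\in Q^N$, such that evaluation at $e$ gives an isomorphism $\hom_V(Q,M)\simeq M^N$ for every weak $g$-twisted module $M$.
\end{lem}

\pf
Consider the pairs $(M,w)$ in which $w\in M^N$ generates $M$. These modules have countable dimension, so we may choose a set $\{(M_i,w_i)\}$ of representatives of their isomorphism classes. The modes act componentwise on $\prod_iM_i$. Let $X$ be the subspace of those $x\in\prod_iM_i$ such that, for each $a\in V$, we have $a_nx=0$ for $n\gg0$. It contains $e=(w_i)_i$, because $N$ contains some $N_\varphi$.

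For $x\in X$, $a\in V^{(r)}$ and $p\in r/T+\Z$ we have
$$
 a_pv_qx=v_qa_px+\sum_{i\geq0}\binom pi(a_iv)_{p+q-i}x .
$$
Only finitely many $a_iv$ are non-zero, so this vanishes for $p\gg0$. Thus $X$ is stable under all modes. On a vector of $X$ the sums in \eqref{jacobi} are finite, and the identity holds in each component. Hence $X$ is a weak $g$-twisted module. Let $Q$ be the submodule generated by $e$. Evaluation at $e$ is injective since $e$ generates $Q$, and the projections $Q\to M_i$ show that it is surjective.
\qed

\medskip
The next lemma is a form of Amitsur's argument \cite{Am}.

\begin{lem}\label{countable}
Let $Q$ be a $\C[x]$-module of countable dimension over $\C$, and let $e\in Q$ be a non-torsion element. Then $(x-h)e\notin(x-h)^2Q$ for almost all $h$.
\end{lem}

\pf
Suppose $(x-h)e=(x-h)^2y_h$. Then $y_h$ maps to $(x-h)^{-1}\otimes e$ in $\C(x)\otimes_{\C[x]}Q$. Since $1\otimes e\neq0$ and the functions $(x-h)^{-1}$ are linearly independent over $\C$, the vectors $y_h$ for distinct $h$ are linearly independent. So there are only countably many such $h$.
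\qed

\begin{prop}\label{alternative}
Let $N$ be a truncation datum. Then one of the following holds.
\begin{enumerate}
\item[{\rm (I)}] There is a non-zero polynomial $f$ such that $f(L(0))M^N=0$ for every weak $g$-twisted module $M$.
\item[{\rm (II)}] For almost all $h$ there is a weak $g$-twisted module $M_h$, generated by a vector $w\in (M_h)^N$, such that $(L(0)-h)w\neq0$ and $(L(0)-h)^2w=0$.
\end{enumerate}
In case {\rm (II)}, $M_h$ is not completely reducible. On an irreducible quotient $W_h$ of $M_h$, the operator $L(0)$ is semisimple with eigenvalues in $h+\frac1T\Z$, and the image of $w$ is a non-zero vector of weight $h$.
\end{prop}

\pf
Let $(Q,e)$ be as in Lemma \ref{universal}. Since $L(0)e\in Q^N$, there is a $V$-endomorphism $\rho$ of $Q$ with $\rho e=L(0)e$. It commutes with $L(0)$, so $f(\rho)e=f(L(0))e$ for every polynomial $f$. If this vector is zero for some $f\neq0$, then (I) follows from the universal property.

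Otherwise we apply Lemma \ref{countable} with $x$ acting as $\rho$. The subspace $(\rho-h)^2Q$ is a $V$-submodule. For almost all $h$, the quotient $M_h=Q/(\rho-h)^2Q$ and the image $w$ of $e$ are as in (II).

By \eqref{degree}, $M_h$ is a sum of generalized eigenspaces of $L(0)$ with eigenvalues in $h+\frac1T\Z$. Each irreducible subquotient therefore contains an eigenvector, and so is spanned by eigenvectors. This proves the assertion on $W_h$. As $L(0)$ is not semisimple on $M_h$, it also shows that $M_h$ is not completely reducible.
\qed

\begin{cor}\label{few}
If $V$ has only countably many inequivalent irreducible weak $g$-twisted modules, then {\rm (I)} holds for every $N$. In particular, $L(0)$ is locally finite on every weak $g$-twisted module.
\end{cor}

\pf
In case (II), $W_h$ and $W_{h'}$ are inequivalent unless $h-h'\in\frac1T\Z$.
\qed

\subsection{Untwisted modules}

Here we take $g=1$. We use two truncation data:
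$$
 N_0=\{(a,n)\mid d\in\Z,\ a\in V_d,\ n\geq2d\},\qquad
 N_1=N_0\cup\{(\omega,2),(\omega,3)\}.
$$
The vectors of $M^{N_1}$ are annihilated by $L(1)$ and $L(2)$, hence by all $L(n)$ with $n>0$. Let $V'=\bigoplus_dV_d^*$ be the contragredient module \cite{FHL}. Part (i) of the next lemma goes back to \cite{Li2}.

\begin{lem}\label{functional}
Let $\nu\in V'$.
\begin{enumerate}
\item[{\rm (i)}] If $\nu$ vanishes on $C_2(V)$, then $\nu\in(V')^{N_0}$.
\item[{\rm (ii)}] If $\nu$ vanishes on $C_2(V)+L(-2)V$, then $\nu\in(V')^{N_1}$.
\end{enumerate}
\end{lem}

\pf
For $a\in V_d$ and $v\in V$, the definition of $V'$ gives
$$
 \la a_n\nu,v\ra=(-1)^d\sum_{j\geq0}\frac1{j!}
 \la\nu,(L(1)^ja)_{2d-n-j-2}\,v\ra .
$$
If $n\geq2d$, every mode on the right has index at most $-2$. Since $(L(-1)b)_{-k}=k\,b_{-k-1}$, such a mode maps $V$ into $C_2(V)$. This proves (i). For (ii), use $\la L(n)\nu,v\ra=\la\nu,L(-n)v\ra$ and $L(-1)v=v_{-2}\vac\in C_2(V)$.
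\qed

\begin{thm}\label{weak}
Let $V$ be any VOA which is not $C_2$-cofinite. Then for almost all $h$ there is an irreducible weak $V$-module on which $L(0)$ is semisimple, with eigenvalues in $h+\Z$ and with $h$ among them. In particular, $V$ has uncountably many inequivalent irreducible weak modules.
\end{thm}

\pf
The subspace $C_2(V)$ is graded, so for infinitely many $d$ there is a non-zero element of $V_d^*$ which vanishes on it. By Lemma \ref{functional}, $L(0)$ has infinitely many eigenvalues on $(V')^{N_0}$. So (I) fails for $N_0$, and we apply Proposition \ref{alternative}.
\qed

\medskip
The opposite direction is known. We recall it for later use.

\begin{thm}\label{known}
{\rm (\cite{ABD} \cite{DLM2} \cite{Li2} \cite{M1})}
Let $V$ be of CFT-type. If $V$ is $C_2$-cofinite, then it has finitely many inequivalent irreducible weak modules, and they are ordinary modules with rational weights. Moreover, $V$ is regular if and only if it is rational and $C_2$-cofinite.
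\end{thm}

\begin{cor}
A VOA of CFT-type, simple or not, is $C_2$-cofinite if and only if it has finitely many inequivalent irreducible weak modules. In particular, its $C_2$-cofiniteness depends only on the abelian category of its weak modules.
\end{cor}

\subsection{Twisted modules}

If $g\neq1$, the module $V'$ is not $g$-twisted, so we need to move the functionals of Lemma \ref{functional} into the twisted sector. Let $a\in V_d\cap V^{(r)}$, $l\in\Z$, $p\in r/T+\Z$ and $k\in\frac1T\Z$. Putting $q=\wt v-1-k$ in \eqref{jacobi} gives
\begin{equation}\label{ojacobi}
\begin{split}
 &\sum_{i\geq0}\binom pi\,o_{k+d-1-l-p}(a_{l+i}v)\\
 &\qquad=\sum_{i\geq0}(-1)^i\binom li
 \bigl(a_{p+l-i}\,o_{k-i}(v)-(-1)^l o_{k-l+i}(v)\,a_{p+i}\bigr).
\end{split}
\end{equation}
The weight of $v$ does not appear here, so \eqref{ojacobi} holds for inhomogeneous $v$ as well. This is essential in what follows.

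\begin{lem}\label{faithful}
Let $V$ be simple and let $M$ be an irreducible weak $g$-twisted module. If $v\in V$ and $w\in M$ are non-zero, then $o_k(v)w\neq0$ for some $k$.
\end{lem}

\pf
Set $K=\{x\in M\mid o_k(v)x=0\ \text{for all}\ k\}$. Let $x\in K$ and $a\in V_d\cap V^{(r)}$, and take $l\geq0$ with $a_{l+i}v=0$ for all $i\geq0$. By \eqref{ojacobi},
$$
 \sum_{i=0}^l(-1)^i\binom li o_{k-l+i}(v)\,a_{p+i}x=0
$$
for all $k$ and $p$. Thus $a_px\in K$ provided that $a_{p+i}x\in K$ for all $i\geq1$. Since $a_px=0$ for $p\gg0$, descending induction on $p$ shows that $K$ is a submodule. So if $w\in K$, then $v$ belongs to
$$
 I=\{u\in V\mid o_k(u)M=0\ \text{for all}\ k\}.
$$
For $u\in I$, \eqref{ojacobi} gives $\sum_{i\geq0}\binom pi a_{l+i}u\in I$ for all $l\in\Z$. Descending induction on $l$ gives $a_lu\in I$. Hence $I$ is a $V$-submodule of $V$. It does not contain $\vac$, so $I=0$. Therefore $w\notin K$.
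\qed

\begin{prop}\label{transfer}
Let $V$ be simple. Suppose that there is an irreducible weak $g$-twisted module $M$ with $\dim M^N<\infty$ for every truncation datum $N$. Then
$$
 P=\{v\in V\mid a_nv=0\ \text{for all}\ d\in\Z,\ a\in V_d,\ n\geq2d\}
$$
is finite dimensional.
\end{prop}

\pf
Take $\varphi$ with $M^{N_\varphi}\neq0$. This space is finite dimensional and stable under $L(0)$, so it contains an eigenvector $w$, say of weight $h$. For $k\in\frac1T\Z$ set
$$
 P_k=\{v\in P\mid o_j(v)w=0\ \text{for all}\ j<k\}.
$$
These spaces decrease with $k$. Their union is $P$, since $o_j(v)w=0$ for $j\ll0$. Their intersection is zero by Lemma \ref{faithful}.

Let $v\in P_k$ and $a\in V_d\cap V^{(r)}$. Apply \eqref{ojacobi} to $w$, with $l=2d$ and $p\geq\varphi(d)$. The left side vanishes because $v\in P$. On the right we have $a_{p+i}w=0$ for $i\geq0$, and $o_{k-i}(v)w=0$ for $i\geq1$. What remains is
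$$
 a_{p+2d}\,o_k(v)w=0 .
$$
Put $\psi(d)=\varphi(d)+2d$. We have shown that $v\mapsto o_k(v)w$ embeds $P_k/P_{k+1/T}$ in the eigenspace of weight $h+k$ of $M^{N_\psi}$. Summing over $k$, we see that every finite dimensional subspace of $P$ has dimension at most $\dim M^{N_\psi}$.
\qed

\begin{thm}\label{twisted}
Let $V$ be a simple VOA with $V'\simeq V$, and let $g$ be an automorphism of finite order. Assume one of the following.
\begin{enumerate}
\item[{\rm (a)}] There is a non-zero weak $g$-twisted module, and every weak $g$-twisted module is completely reducible.
\item[{\rm (b)}] There are only countably many inequivalent irreducible weak $g$-twisted modules, and one of them is ordinary.
\end{enumerate}
Then $V$ is $C_2$-cofinite.
\end{thm}

\pf
By Lemma \ref{functional} and self-duality, the graded dual of $V/C_2(V)$ embeds in $P$. So it suffices to find a module $M$ as in Proposition \ref{transfer}.

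In case (a), let $M$ be any irreducible weak $g$-twisted module. It has countable dimension, so $\hom_V(M,M)=\C$ by Schur's lemma. For each $N$, the module $Q$ of Lemma \ref{universal} is cyclic and completely reducible, hence of finite length. Thus $M^N\simeq\hom_V(Q,M)$ is finite dimensional.

In case (b), let $M$ be an irreducible ordinary $g$-twisted module. By Corollary \ref{few}, each $M^N$ lies in a finite sum of weight spaces of $M$, and these are finite dimensional.
\qed

\begin{rem}
Let $V_D=\bigoplus_{\alpha\in D}V^\alpha$ be a simple current extension of $V^0$ by a finite abelian group $D$. It is proved in \cite{Ya} that if $V^0$ is rational, $C_2$-cofinite and of CFT-type, then all weak $\sigma$-twisted $V_D$-modules are completely reducible for every $\sigma\in D^*$. Conversely, suppose that $V_D$ is self-dual and of CFT-type, and that this conclusion holds for one $\sigma$ with non-zero twisted sector. Then $V_D$ is $C_2$-cofinite by Theorem \ref{twisted}, and so is $V^0=(V_D)^{D^*}$ by \cite{M2}.
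\end{rem}

\section{The module category $\OO(V)$}

In the previous section we allowed all weak modules. We now show that, for simple VOAs of CFT-type, modules which are built from highest weight modules of the Virasoro algebra already detect $C_2$-cofiniteness. We take $g=1$ in the results of Section 2.1.

\subsection{Lifting of Verma modules}

For $j\geq0$ let $U_j$ be the span of the monomials $L(n_1)\cdots L(n_s)$, with all $n_i>0$ and $\sum n_i=j$, in the enveloping algebra of the Virasoro algebra. A vector is called {\it primary} if it is annihilated by all $L(n)$ with $n>0$.

\begin{df}
We denote by $\OO(V)$ the category of weak $V$-modules $M$ which are sums of generalized eigenspaces of $L(0)$, and in which each $w\in M$ satisfies $U_jw=0$ for $j\gg0$.
\end{df}

Equivalently, $\bigoplus_{n\geq0}\C L(n)$ acts locally finitely on $M$. The category $\OO(V)$ contains the ordinary modules and is closed under submodules and quotients.

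\begin{lem}\label{inO}
A weak module generated by a primary generalized eigenvector of $L(0)$ belongs to $\OO(V)$.
\end{lem}

\pf
The condition on $L(0)$ follows from \eqref{degree}. It remains to show that the vectors $w$ with $U_jw=0$ for $j\gg0$ form a submodule. Fix $d$ and put $X_k=\{o_k(a)\mid a\in\bigoplus_{i\leq d}V_i\}$. For $n>0$ we have
$$
 [L(n),a_m]=-(m+n+1)a_{m+n}
 +\sum_{i\geq1}\binom{n+1}{i}(L(i-1)a)_{m+n+1-i},
$$
so $[L(n),X_k]\subset X_{k-n}$. Hence
$$
 U_jX_kw\subset\sum_{i=0}^jX_{k-j+i}U_iw .
$$
Suppose $U_iw=0$ for $i\geq i_0$. The spaces $\sum_{i<i_0}U_iw$ and $\bigoplus_{i\leq d}V_i$ are finite dimensional, so the former is annihilated by $X_{k'}$ for $k'\ll0$. Therefore $U_jX_kw=0$ for $j\gg0$.
\qed

\begin{lem}\label{allO}
Let $V$ be $C_2$-cofinite and of CFT-type. Then every weak module $M$ belongs to $\OO(V)$, and every eigenvalue of $L(0)$ on $M$ is a weight of an irreducible ordinary module.
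\end{lem}

\pf
By Theorem \ref{known} and Corollary \ref{few}, $L(0)$ is locally finite on $M$. An eigenvector has non-zero image in an irreducible quotient of the submodule which it generates, and this quotient is one of finitely many ordinary modules. So the eigenvalues are rational and bounded below, which gives the condition on $U_j$.
\qed

\medskip
Call $h$ {\it generic} if $M(c,h+n)$ is irreducible for every $n\in\Z$. For fixed $c$, each Kac determinant is a non-zero polynomial in the highest weight \cite{KR}. So almost all $h$ are generic. The following fact is standard, and we include a proof.

\begin{lem}\label{verma}
Let $h$ be generic. Let $X$ be a module of central charge $c$ for the Virasoro algebra on which $L(0)$ is semisimple with eigenvalues in $h+\Z$. Assume that each vector of $X$ is annihilated by $U_j$ for $j\gg0$. Then $X$ is a direct sum of Verma modules $M(c,h+n)$, $n\in\Z$.
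\end{lem}

\pf
These Verma modules are irreducible, so it is enough to show that $X$ is generated by primary vectors. For this we may assume that $X$ is generated by one weight vector. Then its weights are bounded below in $h+\Z$.

Let $Z$ be the space of primary vectors, and let $S$ be the submodule which it generates. Then $S$ is a direct sum of irreducible Verma modules. Let $\pi:S\to Z$ be the projection along $\sum_{n>0}L(-n)S$. Since the Shapovalov forms are non-degenerate, the map
$$
 \Phi_\mu:S_\mu\to\bigoplus_{j\geq0}\hom_\C(U_j,Z_{\mu-j}),\qquad
 y\mapsto(t\mapsto\pi(ty)),
$$
is bijective for every weight $\mu$.

We prove $X_\mu=S_\mu$ by induction on $\mu$. Let $x\in X_\mu$. For $t\in U_j$ with $j>0$ we have $tx\in S$ by induction. As $\Phi_\mu$ is surjective, there is $y\in S_\mu$ with $\pi(ty)=\pi(tx)$ for all such $t$. For $n>0$ the vector $L(n)(x-y)$ lies in $S_{\mu-n}$ and in the kernel of $\Phi_{\mu-n}$, so it is zero. Thus $x-y\in Z$ and $x\in S$.
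\qed

\begin{df}
We say that $M(c,h)$ can be {\it lifted} to $V$ if there is an irreducible weak $V$-module which, as a module for the Virasoro algebra, contains $M(c,h)$ and is a direct sum of Verma modules $M(c,h+n)$, $n\in\Z$. The multiplicities may be infinite.
\end{df}

Such a module belongs to $\OO(V)$.

Recall from \cite{Z} that $R_V=V/C_2(V)$ is a graded commutative algebra with product $\bar a\bar b=\overline{a_{-1}b}$. A VOA of CFT-type is strongly finitely generated if and only if $R_V$ is a finitely generated algebra \cite{Li3}. Let $A(V)$ be Zhu's algebra. Every $A(V)$-module is the top level $M(0)$ of an admissible module $M$, and the class $[\omega]$ acts on it as $L(0)$ \cite{Z} \cite{DLM1}.

\begin{prop}\label{generation}
Let $V$ be of CFT-type, and assume that {\rm (I)} of Proposition \ref{alternative} holds for $N_1$. Then $R_V$ is a finitely generated module over the subalgebra $\C[\bar\omega]$. In particular, $V$ is strongly finitely generated. Moreover, $[\omega]$ is algebraic in $A(V)$.
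\end{prop}

\pf
Let $f$ be the polynomial in (I). We have
$$
 R_V/\bar\omega R_V=V/(C_2(V)+L(-2)V).
$$
If this space is non-zero in degree $d$, then Lemma \ref{functional} gives a non-zero vector of weight $d$ in $(V')^{N_1}$, so that $f(d)=0$. Hence $R_V/\bar\omega R_V$ is finite dimensional. By induction on the degree, homogeneous lifts of a homogeneous basis generate $R_V$ over $\C[\bar\omega]$.

Next let $M$ be an admissible module whose top level is the regular $A(V)$-module. For $a\in V_d$ we have $a_nM(0)=0$ whenever $n\geq d$. Since $d\geq0$, this gives $M(0)\subset M^{N_1}$. Therefore $f([\omega])=0$.
\qed

\medskip
We can now apply the following theorem of Dong, Gao, Ren and Zhu.

\begin{thm}\label{dgrz}
{\rm (\cite[Theorem 1]{DGRZ})}
Let $V$ be a simple, strongly finitely generated VOA of CFT-type. If $[\omega]$ is algebraic in $A(V)$, then $\bar\omega$ is nilpotent in $R_V$.
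\end{thm}

\begin{thm}\label{main}
Let $V$ be a simple VOA of CFT-type with central charge $c$. Then exactly one of the following holds.
\begin{enumerate}
\item[{\rm (A)}] $V$ is $C_2$-cofinite.
\item[{\rm (B)}] For almost all $h$, the Verma module $M(c,h)$ can be lifted to $V$.
\end{enumerate}
In case {\rm (B)}, the category $\OO(V)$ contains modules which are not completely reducible.
\end{thm}

\pf
By Theorem \ref{known}, (A) and (B) exclude each other. We apply Proposition \ref{alternative} to $N_1$.

Suppose that (I) holds. By Proposition \ref{generation}, the hypotheses of Theorem \ref{dgrz} are satisfied, so $\C[\bar\omega]$ is finite dimensional. Since $R_V$ is a finitely generated module over it, we obtain (A).

Suppose that (II) holds. The generator of $M_h$ is a primary generalized eigenvector, so $M_h$ belongs to $\OO(V)$ by Lemma \ref{inO}. It is not completely reducible. Its irreducible quotient $W_h$ also belongs to $\OO(V)$. On $W_h$ the operator $L(0)$ is semisimple with eigenvalues in $h+\Z$, and there is a non-zero primary vector of weight $h$. If $h$ is generic, this vector generates $M(c,h)$, and Lemma \ref{verma} shows that $W_h$ is a lift of $M(c,h)$. So we obtain (B).
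\qed

\begin{cor}\label{equivalent}
For a simple VOA $V$ of CFT-type, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $V$ is $C_2$-cofinite.
\item[{\rm (ii)}] $\OO(V)$ has finitely many inequivalent irreducible objects.
\item[{\rm (iii)}] $\OO(V)$ has countably many inequivalent irreducible objects.
\item[{\rm (iv)}] All weights of the irreducible objects of $\OO(V)$ are rational.
\end{enumerate}
\end{cor}

\pf
By Theorem \ref{known}, (i) implies the other conditions. Each of them is incompatible with (B).
\qed

\begin{thm}\label{regular}
Let $V$ be a VOA of CFT-type. Then $\OO(V)$ is semisimple if and only if $V$ is regular, that is, if and only if $V$ is rational and $C_2$-cofinite.
\end{thm}

\pf
Regularity clearly implies semisimplicity. Conversely, assume that every object of $\OO(V)$ is completely reducible. Then $V$ is a direct sum of irreducible submodules. These are graded, so one of them contains $V_0=\C\vac$ and equals $V$. Thus $V$ is simple, and it is $C_2$-cofinite by Theorem \ref{main}. By Lemma \ref{allO}, every weak module belongs to $\OO(V)$ and hence is completely reducible. Its irreducible summands are ordinary by Theorem \ref{known}.
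\qed

\begin{rem}
One Verma module is enough to decide between (A) and (B). The structure constants of $V$ in a homogeneous basis, together with the coordinates of $\vac$ and $\omega$, generate a countable field $F$. If $W$ is a lift of $M(c,h)$ and $\tau\in\mathrm{Aut}(\C/F)$, then twisting the scalars on $W$ by $\tau$ gives a lift of $M(c,\tau h)$. The numbers transcendental over $F$ form a single uncountable orbit. So for any one such number $h$, a simple VOA $V$ of CFT-type is $C_2$-cofinite if and only if $M(c,h)$ cannot be lifted to $V$.
\end{rem}

\begin{rem}\label{gap}
In (B) we cannot require the weights to be bounded below. For example, the simple affine VOA of $\mathfrak{sl}_2$ at level $-4/3$ is not $C_2$-cofinite, but its irreducible admissible modules have only finitely many top weights \cite{AM}. This VOA is not rational.

An irreducible object of $\OO(V)$ with weights bounded below is admissible, and a rational VOA has finitely many irreducible admissible modules \cite{DLM1}. By Corollary \ref{equivalent} and Theorem \ref{known}, Zhu's conjecture for a rational VOA $V$ of CFT-type is therefore equivalent to the statement that every irreducible object of $\OO(V)$ has weights bounded below. We do not know how to deduce this from rationality.
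\end{rem}

\subsection{Applications to orbifolds and the moonshine VOA}

A VOA is called {\it strongly rational} if it is simple, self-dual, of CFT-type, rational and $C_2$-cofinite. We first show that the orbifold conjecture, as stated in \cite{Ya}, holds for self-dual VOAs of CFT-type without any cofiniteness hypothesis when rationality is defined by $\OO$.

\begin{thm}
Let $V$ be a self-dual VOA of CFT-type such that $\OO(V)$ is semisimple, and let $G$ be a finite group of automorphisms. Then $V^G$ is simple and $\OO(V^G)$ is semisimple. Moreover, every irreducible object of $\OO(V^G)$ is contained in an irreducible $g$-twisted $V$-module for some $g\in G$.
\end{thm}

\pf
By Theorem \ref{regular} and its proof, $V$ is strongly rational. By \cite[Theorem 1.4]{Ri}, the invariants of a finite group in a strongly rational VOA are strongly rational. So $V^G$ is simple and regular, and the irreducible objects of $\OO(V^G)$ are ordinary. For strongly rational $V^G$, it is shown in \cite{DRX} that every irreducible ordinary $V^G$-module occurs in an irreducible twisted $V$-module.
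\qed

\medskip
Frenkel, Lepowsky and Meurman \cite{FLM} conjectured that the moonshine VOA $V^\natural$ is characterized by three conditions: its central charge is $24$, its weight one space is zero, and it is its only irreducible module. It was recently proved in \cite{U1} that a strongly rational VOA with these properties is isomorphic to $V^\natural$. If modules are taken in $\OO(V)$, strong rationality need not be assumed.

\begin{thm}
Let $V$ be a VOA of CFT-type with $c=24$ and $V_1=0$. If $V$ is, up to isomorphism, the only irreducible object of $\OO(V)$, then $V\simeq V^\natural$.
\end{thm}

\pf
By hypothesis $V$ is simple, so it is $C_2$-cofinite by Corollary \ref{equivalent}. It is self-dual by \cite{Li1}, because $L(1)V_1=0$. Let $M$ be a weak module. By Lemma \ref{allO}, $M$ is the sum of its generalized eigenspaces $M_{[n]}$, $n\geq0$, and $M_{[1]}=0$. So every $u\in M_{[0]}$ satisfies $L(-1)u=0$, and hence $a\mapsto a_{-1}u$ is a homomorphism $V\to M$ by \cite{Li1}. Thus $M_{[0]}$ generates a sum of copies of $V$. The quotient of $M$ by this submodule has no vector of weight zero, so it has no irreducible subquotient and must vanish. Therefore $V$ is strongly rational, and \cite{U1} applies.
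\qed

\begin{rem}
For unitary VOAs, the relations between $g$-rationality, $g$-regularity and $C_2$-cofiniteness are studied in \cite{U2}. Theorem \ref{twisted} needs no unitarity, but it concerns weak twisted modules and makes no assertion about $g$-rationality.
\end{rem}

\end{document}
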